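# Colimits of Algebras and the Axiom of Choice

Claude

*Autonomous unpublished manuscript*

## Abstract

Linton's theorem says that the algebras of any monad on the category of sets form a cocomplete category. Its proof uses the Axiom of Choice. We show in ZF that the theorem is *equivalent* to the Axiom of Choice.

More generally, let $\mathcal K$ be a complete and cocomplete category that is extensive or additive. We prove that every monad on $\mathcal K$ has a cocomplete category of algebras if and only if every regular epimorphism of $\mathcal K$ splits. For strong monads on a cocomplete topos, the exact condition is the internal axiom of choice.

The results come from one construction, available in any cocomplete category. It turns a regular epimorphism that is not *weakly split* into a monad whose algebras lack binary coproducts. We prove that the coproduct fails to exist by means of effect handlers that compute ordinals, which resemble Ahman's handlers into a universe.

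## 1. Introduction

Monads describe both algebraic structure and computational effects. Limits of their algebras are always computed in the base category, but colimits are more delicate.

Linton [12] proved that algebras have colimits when the base is $\mathsf{Set}$. His argument extends to complete and cocomplete bases in which regular epimorphisms split [7, Theorem 4.3.5]. Adámek [1] showed that some hypothesis is needed, by giving a monad on graphs whose algebras are not cocomplete.

This leaves the question of which bases have Linton's property. In particular, does $\mathsf{Set}$ have it without choice? Do other toposes, or abelian groups? We know of no earlier characterisation, and we establish the following one for extensive and for additive bases:

> *The algebras of all monads have colimits exactly when the base satisfies the axiom of choice.*

The question also matters for type theory. Ahman [3] interprets computational $\Sigma$-types as coproducts of algebras. To obtain them he assumes choice over $\mathsf{Set}$, and conditions such as the existence of reflexive coequalizers elsewhere [3, §§2.1.2, 4.3]. He does not consider whether choice is necessary.

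### 1.1 Two guiding questions

Fix a regular epimorphism $e:A\to B$ with no section. We want operations that generate only a set of elements from any generators, but a proper class once one further equation is imposed.

**How can an equation create new arguments for an operation?** Take an operation whose argument is a *set* of maps $B\to Y$, and whose result is a map $A\to Y$. It can be iterated without end if its results factor through $e$. We need this to happen in one algebra without happening in free algebras.

*Our solution.* We add two constants and operations that interpolate between the two sides of the equation presenting $e$. The results then factor through $e$ as soon as the constants are identified.

**How can we tell that the iteration never stops?** The equations that keep free algebras small might also collapse the iteration.

*Our solution.* We use algebras that resemble the handlers of [3, §§7.3, 7.5]. There a handler is an algebra, and its carrier may be built from a universe. Handling then computes a type or predicate from a computation, while respecting the equations of the effect. Our carriers are indexed by ordinals, and handling computes the stage at which an element was produced. The failure of $e$ to split is what makes these handlers satisfy the equations.

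### 1.2 Contributions

- A *necessary condition* on any cocomplete category: if all its monads have binary coproducts of algebras, then all its regular epimorphisms are weakly split (Theorem 5.3).
- An *exact characterisation* for extensive and for additive categories (Theorem 6.1). In particular, Linton's theorem is equivalent to the Axiom of Choice (Corollary 6.2).
- *Counterexamples* over spaces, cpos, categories, groups and commutative rings, and over modules for every ring that is not semisimple (Section 6).
- An exact characterisation for *strong monads on toposes* (Theorem 7.4).

### 1.3 Organisation

Section 2 collects preliminaries, and Section 3 introduces weak splitting. Section 4 defines the monad, and Section 5 defines its handlers. Section 6 draws the consequences. Section 7 treats strong monads, and Section 8 concludes.

### 1.4 Related work

**Sufficient conditions.** Linton [12], Barr [4] and Adámek [1] construct colimits of algebras under preservation hypotheses on the monad. The positive halves of our equivalences are instances of their results. Van den Berg [5] gives recent constructive existence theorems, also under preservation hypotheses.

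**Counterexamples.** The closest earlier work is Adámek's example [1]; see also Adámek and Koubek [2]. From it we take the strategy of letting a quotient set off an iteration of the power set. His monad detects a configuration of edges and so depends on the category of graphs. Ours has to work for bare sets, and for an arbitrary failure of choice.

**Algebra without choice.** Blass [6] showed, relative to large cardinals, that ZF does not prove that every infinitary equational theory has free algebras. We instead consider theories that do have free algebras. Our result applies to every model of ZF in which choice fails, and uses no large cardinals.

## 2. Preliminaries

We work in ZF unless stated otherwise. Categories are locally small, and their limits and colimits are given by specified operations. A statement about "every monad" may be read as a scheme, since our counterexample is defined by one formula with parameters.

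We write $M\cdot X$ for the coproduct of $M$ copies of $X$, with coprojections $\iota_m$. We write $\nabla:X+X\to X$ for the codiagonal. For a set $s$ of morphisms, $f\circ s$ denotes $\{f\circ y\mid y\in s\}$. Monads are given as Kleisli triples. The Kleisli and Eilenberg-Moore categories of $T$ are $\mathcal K_T$ and $\mathcal K^T$.

### 2.1 Colimits of algebras

**Proposition 2.1** ([12, Corollary 2]). *If $\mathcal K$ is cocomplete and $\mathcal K^T$ has reflexive coequalizers, then $\mathcal K^T$ is cocomplete.*

This uses no choice: a coproduct of algebras is an explicit reflexive coequalizer of free algebras. The next result is also standard. We give the proof to show that it holds in ZF.

**Proposition 2.2.** *Let $T$ be a monad on a complete and cocomplete category $\mathcal K$. Suppose that every regular epimorphism splits, or that $\mathcal K$ is a topos and $T$ preserves epimorphisms. Then $\mathcal K^T$ is cocomplete.*

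*Proof.* In both cases $\mathcal K$ is regular and $T$ preserves regular epimorphisms. By diagonal fill-in, the image of a homomorphism is therefore a subalgebra of its codomain and a quotient algebra of its domain.

The quotient algebras of $Y$ are indexed by a set. In the first case we use idempotents on $Y$, and in the second, subobjects of $Y\times Y$.

Given homomorphisms $f,f':X\to Y$, form the product of the quotient algebras that coequalize them. The image of $Y$ in this product is their coequalizer, since every coequalizing homomorphism factors through one of these quotients. Now apply Proposition 2.1. ∎

### 2.2 Building a monad from a module

The following construction is a simple form of ideal monad [11].

**Proposition 2.3.** *Let $(S,\eta,(-)^\dagger)$ be a monad on a category $\mathcal K$ with binary coproducts. Let $N:\mathcal K_S\to\mathcal K$ be a functor, with maps $\gamma_X:NX\to SX$ such that $\gamma_Z\circ N(f)=f^\dagger\circ\gamma_X$ for all $f:X\to SZ$. Put*

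$$TX=X+NX,\qquad j=\mathsf{inl},\qquad q=[\eta,\gamma]:TX\to SX,\qquad f^\ddagger=[f,\ \mathsf{inr}\circ N(q\circ f)].$$

*Then:*

*(a) $(T,j,(-)^\ddagger)$ is a monad, and $q:T\to S$ is a monad morphism.*

*(b) The algebra structures on $Y$ are the maps $a=[\mathsf{id},n]$ such that $n\circ N(\eta\circ a)=n\circ N(q)$, as maps $N(TY)\to Y$.*

*(c) A map $g:Y\to Y'$ is a homomorphism if and only if $g\circ n=n'\circ N(\eta\circ g)$.*

*Proof.* We have $f^\ddagger j=f$, and $j^\ddagger=\mathsf{id}$ because $qj=\eta$. The hypothesis on $\gamma$ gives $q f^\ddagger=(qf)^\dagger q$. Hence $q g^\ddagger f$ is the $S$-Kleisli composite of $qg$ and $qf$. Functoriality of $N$ now gives $(g^\ddagger f)^\ddagger=g^\ddagger f^\ddagger$, which proves (a).

For (b) and (c), substitute $Tg=g+N(\eta g)$ and $\mu=[\mathsf{id},\mathsf{inr}\circ N(q)]$ into the definitions. ∎

## 3. Weakly split morphisms

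**Definition 3.1.** Let $e:A\to B$ be a morphism in a category with binary coproducts. For $h:B\to(B+B)+A$, put

$$h^l=[\mathsf{id},\mathsf{inl}\circ e]\circ h,\qquad h^r=[\mathsf{id},\mathsf{inr}\circ e]\circ h .$$

Let $\approx$ be the least equivalence relation on $\mathcal K(B,B+B)$ such that $h^l\approx h^r$ for all $h$. We call $e$ *weakly split* if $\mathsf{inl}\approx\mathsf{inr}$.

Informally, $e$ is weakly split when one can move $B$ from the left summand to the right in finitely many steps, each of which moves only a part that lifts through $e$. A section of $e$ does this in one step. Since $\nabla h^l=\nabla h^r$, we have

$$y\approx y'\quad\Longrightarrow\quad\nabla y=\nabla y'. \tag{1}$$

In an extensive category [8], the summands of an object form a Boolean algebra, and a map into a finite coproduct decomposes its domain by pullback.

**Proposition 3.2.** *In an extensive or additive category, every weakly split morphism has a section.*

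*Proof.* Suppose first that the category is extensive. Call a summand $J$ of $B$ *good* if its inclusion factors through $e$. Good summands form an ideal, because $J\vee J'=J+(J'\setminus J)$.

For $y:B\to B+B$, let $|y|$ be the preimage of the right summand. Given $h$, let $H$ be the preimage of $A$ under $h$. Then $|h^r|=|h^l|\vee H$. If $\nabla h^l=\mathsf{id}$, then the restriction $H\to A$ of $h$ shows that $H$ is good.

By (1), every member of a chain from $\mathsf{inl}$ to $\mathsf{inr}$ satisfies $\nabla y=\mathsf{id}$. So goodness of $|y|$ is preserved in both directions at each step. As $|\mathsf{inl}|=0$ is good, so is $|\mathsf{inr}|=B$.

Suppose next that the category is additive. Write $h=(h_1,h_2,h_3)$, so that

$$h^l=(h_1+eh_3,\ h_2),\qquad h^r=(h_1,\ h_2+eh_3).$$

The second component is thus invariant under $\approx$ modulo the subgroup $e\circ\mathcal K(B,A)$. Comparing $\mathsf{inl}=(\mathsf{id},0)$ with $\mathsf{inr}=(0,\mathsf{id})$ shows that $\mathsf{id}$ lies in this subgroup. ∎

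## 4. The monad of a regular epimorphism

In Sections 4 and 5, $\mathcal K$ is cocomplete and $e:A\to B$ is the coequalizer of $r_0,r_1:R\to A$.

### 4.1 Interpolating objects

**Definition 4.1.** Let $M$ be a set with two distinguished elements $m_0,m_1$. Let $D(M)$ be the pushout of

$$M\cdot R\xleftarrow{\ [\iota_{m_0},\iota_{m_1}]\ }R+R\xrightarrow{\ [r_0,r_1]\ }A .$$

It is generated by maps $u:A\to D(M)$ and $p_m:R\to D(M)$, for $m\in M$, subject to $p_{m_i}=u\circ r_i$.

The construction is functorial in maps that preserve $m_0$ and $m_1$. There is a natural map

$$\delta:D(M)\to B,\qquad \delta u=e,\qquad \delta p_m=er_0 .$$

**Proposition 4.2.** *If $m_0\ne m_1$, then $\delta=e\circ\delta'$ for some $\delta':D(M)\to A$.*

*Proof.* Put $\delta'u=\mathsf{id}$ and $\delta'p_{m_1}=r_1$. Put $\delta'p_m=r_0$ for all $m\neq m_1$. ∎

The map $\delta'$ is not natural in $M$, and we do not need it to be.

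### 4.2 Definition of the monad

Let $E=B+B$, and let $S_0X=X+E$ be the exception monad. We apply Proposition 2.3 twice.

**First step.** Put $MX=\mathcal K(B,X+E)$, with the two coprojections into $E$ as $m_0$ and $m_1$. Kleisli maps of $S_0$ act on $MX$ by postcomposition with their extensions, and they preserve $m_0$ and $m_1$. Hence $DX:=D(MX)$ is a functor on $\mathcal K_{S_0}$.

Map $E+DX$ to $S_0X$ by the inclusion on $E$ and by $m_0\delta$ on $DX$. This is natural, so we obtain a monad

$$SX=X+E+DX$$

with a morphism $q_0:S\to S_0$. From now on, $\eta$ and $(-)^\dagger$ refer to $S$. For $f:X\to SZ$, we abbreviate $D(q_0f)$ to $D(f)$.

**Second step.** Put

$$WX=\mathcal K(B,SX),\qquad NX=E+\mathcal P(WX)\cdot DX,$$

where $\mathcal P$ is the power set. For $f:X\to SZ$, let $N(f)$ be the identity on $E$, and put

$$N(f)\circ\iota_s=\iota_{f^\dagger\circ s}\circ D(f)\qquad(s\subseteq WX).$$

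Let $\gamma:NX\to SX$ be the inclusion on $E$ and on each copy of $DX$. It is natural, since $f^\dagger$ restricts to $\mathsf{id}+D(f)$ on $E+DX$.

**Definition 4.3.** The *monad of $e$* is the resulting monad

$$TX=X+E+\mathcal P(WX)\cdot DX,$$

with unit $j$ and monad morphism $q:T\to S$.

By Proposition 2.3, an algebra $a:TY\to Y$ consists of two *constants* $k_0,k_1:B\to Y$ and a map $n_s:DY\to Y$ for each $s\subseteq WY$. The only law is

$$n_{(\eta a)^\dagger\circ s}\circ D(\eta a)=n_{q^\dagger\circ s}\circ D(q)\qquad\text{for all } s\subseteq W(TY). \tag{2}$$

A homomorphism is a map $g$ such that $gk_i=k_i'$ and $g\,n_s=n'_{Sg\circ s}\circ D(\eta g)$.

### 4.3 Identifying the constants

Call an algebra *merged* if $k_0=k_1$. The codomain of a homomorphism out of a merged algebra is merged.

**Proposition 4.4.** *Every merged algebra $Y$ has a unique operation*

$$\sigma:\mathcal P(\mathcal K(B,Y))\to\mathcal K(B,Y)\qquad\text{with}\qquad \sigma(s)\circ e=n_{\eta\circ s}\circ u .$$

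*Homomorphisms between merged algebras satisfy $g\circ\sigma(s)=\sigma(g\circ s)$.*

*Proof.* Given $s\subseteq\mathcal K(B,Y)$, apply (2) to $\eta\circ j\circ s\subseteq W(TY)$. Since $aj=\mathsf{id}$ and $qj=\eta$, both subscripts in (2) equal $\eta\circ s$.

Let $x_i\in M(TY)$ be the composite

$$B\xrightarrow{\ i\text{-th}\ }E\longrightarrow TY\xrightarrow{\ \mathsf{inl}\ }TY+E .$$

The map $M(TY)\to MY$ induced by $\eta a$ sends $x_i$ to $\mathsf{inl}\circ k_i$. The map induced by $q$ sends $x_i$ to $m_i$. Precomposing (2) with $p_{x_i}$ therefore gives

$$n_{\eta\circ s}\circ p_{\mathsf{inl}\circ k_i}=n_{\eta\circ s}\circ p_{m_i}=n_{\eta\circ s}\circ u\circ r_i .$$

As $k_0=k_1$, the left side does not depend on $i$. So $n_{\eta\circ s}\circ u$ factors uniquely through $e$.

For a homomorphism $g$, we have $g\,n_{\eta\circ s}\,u=n'_{\eta\circ g\circ s}\,u$. Cancelling $e$ gives the last claim. ∎

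**Definition 4.5.** Given a merged algebra $Y$ and $z:B\to Y$, the *iterates* of $z$ are defined by transfinite recursion:

$$z_1=z,\qquad z_\alpha=\sigma(\{z_\beta\mid 1\le\beta<\alpha\})\quad(\alpha\ge2).$$

By Proposition 4.4 and induction, homomorphisms preserve iterates.

## 5. Handlers that compute ordinals

We now assume that $e$ is *not* weakly split. Fix an ordinal $\kappa$, and let

$$Y=Y_\kappa=\{\alpha\mid\alpha\le\kappa\}\cdot B .$$

For $0<\alpha\le\kappa$, define $\pi_\alpha:Y\to B+B$ by $\pi_\alpha\iota_\alpha=\mathsf{inr}$, and $\pi_\alpha\iota_\beta=\mathsf{inl}$ for $\beta\neq\alpha$. To each $y:B\to Y$ we assign the set of ordinals

$$\chi(y)=\{\alpha\mid 0<\alpha\le\kappa,\ \pi_\alpha y\approx\mathsf{inr}\}.$$

If $\mathsf{inl}\circ f\approx\mathsf{inr}$, then $f=\mathsf{id}$ by (1), and so $e$ is weakly split. As this is excluded, we have

$$\chi(\iota_0\circ f)=\emptyset\quad\text{for all } f:B\to B,\qquad\qquad\chi(\iota_\alpha)=\{\alpha\}\quad\text{for }\alpha>0. \tag{3}$$

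Define $\varepsilon=[\mathsf{id},\iota_0\nabla,\iota_0\delta]:SY\to Y$. For $s\subseteq WY$, put

$$\theta(s)=\min\big(\kappa,\ \sup\{\alpha+1\mid y\in s,\ \alpha\in\chi(\varepsilon y)\}\big).$$

The handler on $Y_\kappa$ is given by

$$k_0=k_1=\iota_0,\qquad n_s=\iota_{\theta(s)}\circ\delta .$$

**Proposition 5.1.** *These data make $Y_\kappa$ a merged $T$-algebra.*

*Proof.* Let $a:TY\to Y$ be the map they determine. Since $\delta$ is natural, law (2) holds provided that $\theta((\eta a)^\dagger\circ s)=\theta(q^\dagger\circ s)$. It therefore suffices to show that

$$\pi_\alpha\,\varepsilon\,(\eta a)^\dagger\,h\ \approx\ \pi_\alpha\,\varepsilon\,q^\dagger\,h \tag{4}$$

for all $h:B\to STY$ and $0<\alpha\le\kappa$.

We compare the two maps $STY\to Y$ on the summands of

$$STY=\big(Y+E+\mathcal P(WY)\cdot DY\big)+E+D(TY).$$

| Summand | $\varepsilon(\eta a)^\dagger$ | $\varepsilon q^\dagger$ |
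|---|---|---|
| $Y$ | $\mathsf{id}$ | $\mathsf{id}$ |
| either copy of $E$ | $\iota_0\nabla$ | $\iota_0\nabla$ |
| copy $t$ of $DY$ | $\iota_{\theta(t)}\delta$ | $\iota_0\delta$ |
| $D(TY)$ | $\iota_0\delta$ | $\iota_0\delta$ |

After composing with $\pi_\alpha$, they can differ only on the copies $t$ of $DY$ with $\theta(t)=\alpha$. There they are $\mathsf{inr}\circ\delta$ and $\mathsf{inl}\circ\delta$, respectively.

The elements $m_0,m_1$ of $MY$ are distinct. Indeed, there is a map $Y+E\to B+B$ that is the identity on $E$. It sends them to $\mathsf{inl}$ and $\mathsf{inr}$, which are inequivalent and hence distinct. Proposition 4.2 thus gives $\delta':DY\to A$ with $\delta=e\delta'$.

Define $g:STY\to(B+B)+A$ as follows. On the copies $t$ with $\theta(t)=\alpha$, use $\delta'$ followed by the coprojection of $A$. On every other summand, use the common value of the two maps into $B+B$. The two sides of (4) are then $(gh)^r$ and $(gh)^l$, which are equivalent by definition. ∎

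**Proposition 5.2.** *For $\kappa\ge1$, the map $\iota_0:Y_0\cong B\to Y_\kappa$ is a homomorphism. Moreover, for $1\le\alpha\le\kappa$, the $\alpha$-th iterate of $\iota_1$ in $Y_\kappa$ is $\iota_\alpha$. These iterates are pairwise distinct.*

*Proof.* The map $\varepsilon\circ S\iota_0$ factors through $\iota_0$. By (3), $\theta(S\iota_0\circ s)=0$ for every $s\subseteq WY_0$. This proves the first claim.

In $Y_\kappa$ we have $\sigma(s)=\iota_{\theta(\eta\circ s)}$, because $\delta u=e$. For $2\le\alpha\le\kappa$, equation (3) gives

$$\theta(\eta\circ\{\iota_\beta\mid1\le\beta<\alpha\})=\sup\{\beta+1\mid 1\le\beta<\alpha\}=\alpha .$$

The second claim follows by induction. The iterates are distinct because $\chi$ separates them. ∎

These propositions combine to give the main theorem.

**Theorem 5.3.** *Let $\mathcal K$ be a cocomplete category with a regular epimorphism $e:A\to B$ that is not weakly split. Let $T$ be the monad of $e$. Then $Y_0$ and the free algebra on $B$ have no coproduct in $\mathcal K^T$. Consequently, $\mathcal K^T$ also lacks reflexive coequalizers.*

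*Proof.* Suppose that $Z$ is their coproduct. It receives a homomorphism from $Y_0$, so it is merged. The other coprojection corresponds to a map $z:B\to Z$.

For every $\kappa\ge1$, the homomorphism $Y_0\to Y_\kappa$ and the map $\iota_1:B\to Y_\kappa$ induce a homomorphism $g:Z\to Y_\kappa$ with $gz=\iota_1$. It sends $z_\alpha$ to $\iota_\alpha$ for $1\le\alpha\le\kappa$.

Hence $\alpha\mapsto z_\alpha$ injects the nonzero ordinals into the set $\mathcal K(B,Z)$. This contradicts Hartogs' theorem. The last sentence follows from Proposition 2.1. ∎

## 6. Characterisation and examples

**Theorem 6.1.** *Let $\mathcal K$ be complete and cocomplete, and either extensive or additive. The following are equivalent:*

*(a) $\mathcal K^T$ is cocomplete for every monad $T$ on $\mathcal K$.*

*(b) $\mathcal K^T$ has reflexive coequalizers for every monad $T$ on $\mathcal K$.*

*(c) $\mathcal K^T$ has binary coproducts for every monad $T$ on $\mathcal K$.*

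*(d) Every regular epimorphism of $\mathcal K$ splits.*

*Proof.* Clearly (a) implies (b), and (b) implies (c) by Proposition 2.1. Theorem 5.3 and Proposition 3.2 show that (c) implies (d). Finally, (d) implies (a) by Proposition 2.2. ∎

The regular epimorphisms of $\mathsf{Set}$ are the surjections, so we obtain the following.

**Corollary 6.2.** *Over ZF, the following are equivalent:*

*(a) the Axiom of Choice;*

*(b) every monad on $\mathsf{Set}$ has a cocomplete category of algebras;*

*(c) every monad on $\mathsf{Set}$ has binary coproducts of algebras.*

In the families model of [3, §4.3.3], a computational $\Sigma$-type over a set $I$ is an $I$-indexed coproduct of algebras. Thus these types exist for every monad exactly when choice holds. The case of a two-element set $I$ already suffices.

The remaining examples of this section are in ZFC.

**Example 6.3** (Toposes). A Grothendieck topos satisfies the conditions of Theorem 6.1 exactly when its epimorphisms split. This means that it is the topos of sheaves on a complete Boolean algebra [14, Chapter 5].

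**Example 6.4** (Modules). The category of modules over a ring satisfies them exactly when the ring is semisimple. In particular, some monad on abelian groups has algebras without binary coproducts.

**Example 6.5** (Spaces and orders). The conditions fail for topological spaces and for compact Hausdorff spaces, since the quotient map $2^{\mathbb N}\to[0,1]$ has no continuous section. They fail for posets, $\omega$-complete partial orders and small categories. In each of these, gluing two copies of the two-element chain end to end is a regular epimorphism with no section.

**Example 6.6** (Groups and rings). Theorem 5.3 also applies outside the two classes.

For groups, take $\mathbb Z\to\mathbb Z/2$. Abelianisation preserves coproducts, so it preserves weak splitting. By Proposition 3.2, this map is not weakly split.

For commutative rings, take $\mathbb Z[t]\to\mathbb Z[x]/(x^2)$, sending $t$ to $x$. A map $h$ as in Definition 3.1 picks a square-zero element of $\mathbb Z[x_1,x_2,t]/(x_1^2,x_2^2)$. Such an element lies in the nilradical $(x_1,x_2)$. Substituting $x_1$ or $x_2$ for $t$ therefore gives the same result modulo $(x_1,x_2)^2$. Since $x_1$ and $x_2$ differ modulo this ideal, $\mathsf{inl}\not\approx\mathsf{inr}$.

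**Example 6.7** (A hypothesis on $\mathcal K$ is needed). Let $\mathcal K$ be the category of sets with two base points. A surjection fails to split exactly when it identifies distinct base points, so (d) of Theorem 6.1 fails. Nevertheless, (a) holds.

To see this, let $g:Y\to Y'$ be a homomorphism with image $Q$. If the base points of $Y'$ differ, then $Y\to Q$ splits, so $Q$ is a subalgebra. Otherwise the base points of $TQ$ coincide. The homomorphism $TQ\to Y'$ then splits onto its image, which is a subalgebra containing $Q$.

In both cases $g$ factors through an algebra whose size is bounded in terms of $Y$. The solution set theorem gives coequalizers, and Proposition 2.1 gives all colimits.

## 7. Strong monads on toposes

Models of effects usually require strong monads, that is, monads whose Kleisli extension is defined internally. Let $\mathcal E$ be a cocomplete topos, which is then also complete.

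For an epimorphism $e$, let $\varphi_e$ be the truth value of the internal statement that $e$ has a section. The *internal axiom of choice* says that $\varphi_e=\top$ for every $e$.

### 7.1 Choosing the epimorphism

Call $B$ *omniscient* if, internally, every decidable subset of $B$ either is all of $B$ or has inhabited complement. The next proof combines Diaconescu's argument [9] with an observation that we recall from Escardó's work on such objects [10].

**Proposition 7.1.** *If the internal axiom of choice fails, then there is an epimorphism $e:A\to B$ such that $\varphi_e\neq\top$, and $B$ is omniscient and has a global element.*

*Proof.* If $\mathcal E$ is Boolean, every object is omniscient. Take $e'+\mathsf{id}_1$, where $e'$ is any counterexample.

Otherwise, let $A=\Omega\times2$. Let $B$ be the quotient that identifies $(\psi,0)$ with $(\psi,1)$ when $\psi$ holds. A section decides every $\psi$, by comparing its values on the classes of these two pairs. Hence $\varphi_e\neq\top$.

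Given a decidable $J\subseteq B$, test the four classes with $\psi\in\{\bot,\top\}$. If one lies outside $J$, the complement is inhabited. If all lie in $J$, then $J=B$. This is because $\neg\neg(\psi=\bot\vee\psi=\top)$ holds and membership in $J$ is decidable. ∎

Fix such an $e$, with kernel pair $r_0,r_1:R\to A$ and global element $b_0$ of $B$. Write $\varphi=\varphi_e$.

### 7.2 The internal monad

We repeat Section 4 in the internal language, with

$$E=1+1,\qquad MX=X+E,\qquad WX=(SX)^B .$$

Copowers become cartesian products, and $\mathcal P$ becomes the power object. The map $DX\to S_0X$ of the first step is now constant at $m_0$. We obtain

$$DX\cong A+X\times R,\qquad SX=X+E+DX,\qquad TX=X+E+\mathcal P(WX)\times DX .$$

The proof of Proposition 2.3 is equational, so it is valid internally. Thus $T$ is a strong monad. Proposition 4.2 needs no case distinction here, since we can take $\delta'=[\mathsf{id},r_0\circ\mathsf{pr}_2]$.

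The constants of an algebra are now global elements. The proof of Proposition 4.4 applies with $x_i\in TY+E$ the $i$-th constant of $TY$. It gives every merged algebra a morphism $\sigma:\mathcal P(Y^B)\to Y^B$ that is preserved by homomorphisms.

The iterates of a map $z:B\to Y$ are defined externally, as in Definition 4.5. The argument of $\sigma$ is the join of the subobjects $\{z_\beta\}$ of $Y^B$. Direct images preserve joins, so homomorphisms preserve iterates.

### 7.3 The internal handlers

The handlers of Section 5 use excluded middle to compute an ordinal. We replace ordinals by predicates on ordinals.

Fix $\kappa\ge1$, and let $\Delta\kappa$ be the constant object of ordinals below $\kappa$. Its order is decidable. Put

$$V=\mathcal P(\Delta\kappa),\qquad Y=V\times B .$$

For $\alpha\le\kappa$, define

$$v_\alpha=\{\xi\in\Delta\kappa\mid\varphi\vee\xi<\alpha\},\qquad y_\alpha(b)=(v_\alpha,b).$$

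We now reason internally. Call $J\subseteq B$ *good* if it is decidable and $e$ has a section over it. For $y:B\to Y$, define $\chi(y)\in V$ by

$$\xi\in\chi(y)\iff\exists\text{ good }J.\ \forall b\notin J.\ \ \xi\in\mathsf{pr}_1y(b)\ \wedge\ \mathsf{pr}_2y(b)=b .$$

**Proposition 7.2.** *The following hold internally.*

*(a) Suppose that $y$ and $y'$ agree outside a decidable $H\subseteq B$. Suppose also that some $w:H\to A$ satisfies $ew=\mathsf{pr}_2y=\mathsf{pr}_2y'$ on $H$. Then $\chi(y)=\chi(y')$.*

*(b) If $\mathsf{pr}_1y$ is constantly $v_\alpha$, then $\chi(y)\subseteq v_\alpha$. Moreover, $\chi(y_\alpha)=v_\alpha$.*

*Proof.* For (a), let $J$ witness $\xi\in\chi(y)$. Then $w$ is a section of $e$ over $H\setminus J$. So $J\cup H$ is good, and it witnesses $\xi\in\chi(y')$. The converse is symmetric.

For (b), let $J$ witness $\xi\in\chi(y)$, and apply omniscience. If $J=B$, then $\varphi$ holds, so $\xi\in v_\alpha$. If some $b$ lies outside $J$, then $\xi\in\mathsf{pr}_1y(b)=v_\alpha$. Finally, $J=\emptyset$ shows that $v_\alpha\subseteq\chi(y_\alpha)$. ∎

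Let $\varepsilon:SY\to Y$ be the identity on $Y$, constantly $(v_0,b_0)$ on $E$, and $d\mapsto(v_0,\delta d)$ on $DY$. For $s\subseteq WY$, put

$$\theta(s)=v_0\cup\{\xi\mid\exists y\in s.\ 0\in\chi(\varepsilon y)\ \wedge\ \forall\zeta<\xi.\ \zeta\in\chi(\varepsilon y)\}.$$

The handler on $Y$ is given by

$$k_0=k_1=(v_0,b_0),\qquad n_s(d)=(\theta(s),\delta d).$$

We also make $B$ a merged algebra, with $k_0=k_1=b_0$ and $n_s=\delta$. Both sides of (2) are then $\delta$.

**Proposition 7.3.** *$Y$ is a merged algebra, and $y_0:B\to Y$ is a homomorphism. For $1\le\alpha\le\kappa$, the $\alpha$-th iterate of $y_1$ is $y_\alpha$. These iterates are pairwise distinct.*

*Proof.* As in Proposition 5.1, law (2) follows if

$$\chi(\varepsilon(\eta a)^\dagger h)=\chi(\varepsilon q^\dagger h)\qquad\text{for all } h:B\to STY .$$

The maps $\varepsilon(\eta a)^\dagger$ and $\varepsilon q^\dagger$ agree outside the summand $\mathcal P(WY)\times DY$. On that summand, both have second component $e\circ\delta'\circ\mathsf{pr}_2$. Apply Proposition 7.2(a), with $H$ the preimage of this summand under $h$.

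Next, $\varepsilon\circ Sy_0$ has first component constantly $v_0$. So for $y$ in $Sy_0\circ s$, Proposition 7.2(b) shows that $0\in\chi(\varepsilon y)$ implies $\varphi$. When $\varphi$ holds, $v_0$ is all of $\Delta\kappa$. Hence $\theta(Sy_0\circ s)=v_0$, and $y_0$ is a homomorphism.

For $1\le\beta<\kappa$, we have $\chi(y_\beta)=v_\beta$ and $0\in v_\beta$. Decidability of the order gives

$$(\forall\zeta<\xi.\ \zeta\in v_\beta)\iff\varphi\vee\xi\le\beta .$$

Therefore $\theta$ sends the join of the $\{\eta y_\beta\}$, for $1\le\beta<\alpha$, to $v_\alpha$ whenever $2\le\alpha\le\kappa$. Induction on $\alpha$ identifies the iterates.

Finally, suppose that $y_\alpha=y_\beta$ with $\alpha<\beta\le\kappa$. Evaluating at $b_0$ gives $v_\alpha=v_\beta$. Then $\alpha\in v_\alpha$, so $\varphi=\top$, a contradiction. ∎

**Theorem 7.4.** *For a cocomplete topos $\mathcal E$, the following are equivalent:*

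*(a) every strong monad on $\mathcal E$ has a cocomplete category of algebras;*

*(b) every strong monad on $\mathcal E$ has binary coproducts of algebras;*

*(c) $\mathcal E$ satisfies the internal axiom of choice.*

*Proof.* Clearly (a) implies (b).

Suppose that (c) fails, and take $T$ as above. By Proposition 7.3, the proof of Theorem 5.3 applies to the merged algebra $B$ and the free algebra on $B$. A coproduct $Z$ of these would give an injection of the nonzero ordinals into $\mathcal E(B,Z)$. So (b) fails.

Suppose that (c) holds, and let $T$ be any strong monad. Every epimorphism $f$ internally has a section $s$. Strength makes $Ts$ an internal section of $Tf$, so $Tf$ is an epimorphism. Proposition 2.2 gives (a). ∎

**Example 7.5.** Work in ZFC, and let $G$ be a nontrivial group. The topos of $G$-sets satisfies the internal axiom of choice, but $G\to1$ has no section. So every strong monad on $G$-sets has a cocomplete category of algebras, while some monad that is not strong has algebras without binary coproducts.

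## 8. Conclusion and future work

Over extensive and additive bases, the splitting hypothesis in Linton's theorem is necessary as well as sufficient. Over sets it is the Axiom of Choice, and for strong monads on toposes it becomes the internal axiom of choice. Two questions remain open here.

**Arbitrary bases.** For a general cocomplete category, we have proved only that weak splitting is necessary. Example 6.7 shows that splitting is not necessary. We do not know whether weak splitting suffices, even for locally presentable categories.

**Other enrichments.** Our counterexample over $\omega$-complete partial orders is an ordinary monad. It does not decide whether reflexive coequalizers can fail for the enriched monads of [3, §4.3.5]. An enriched counterexample along these lines would need continuous versions of the handlers in Section 7.
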